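\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{On the codegree norms of hypergraphs with independent neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the codegree squared density of 3-graphs with independent neighbourhoods. We show
\[\sigma_2(F_{3,2})=1/4,\]
which settles a problem left open by Balogh, Clemen and Lidick\'y. More generally, for every real $p\ge 2$ we prove
\[\sigma_p(F_{3,2})=\max_{0\le x\le 1}\left(x^2(1-x)^p+2x^{p+1}(1-x)\right),\]
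and we show that all large extremal 3-graphs are one-way complete bipartite.

We also treat $k$-graphs with independent neighbourhoods, for every $k\geq 3$. The odd bipartite construction, which does not maximise the number of edges when $k\ge7$, turns out to be asymptotically optimal for the $p$th codegree moment once $p$ is large.

Our main tool is a local inequality that transfers weight between configurations, in the spirit of the flag algebra calculus. No computer assistance is needed.
\end{abstract}

\section{Introduction}

A hypergraph has \emph{independent neighbourhoods} if no joint neighbourhood contains an edge. For 3-graphs this amounts to forbidding $F_{3,2}=([5],\{123,124,125,345\})$. F\"uredi, Pikhurko and Simonovits~\cite{FPS} proved the conjecture of Mubayi and R\"odl~\cite{MR} that $\pi(F_{3,2})=4/9$. Falgas-Ravry and Vaughan~\cite{FV} later found that this class is well suited to Razborov's flag algebra calculus~\cite{Raz}, and obtained several exact Tur\'an densities within it.

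Balogh, Clemen and Lidick\'y~\cite{BCL1,BCL2} proposed to measure a 3-graph by the sum of the squares of its codegrees rather than by its number of edges. Using flag algebras, they determined the corresponding density $\sigma_2$ for $K_4$, $K_5$ and several other 3-graphs. For $F_{3,2}$ they obtained
\[1/4\le\sigma_2(F_{3,2})\le 1/4+10^{-9},\]
leaving open whether the lower bound is the truth~\cite{BCL2}. We are not aware of a later improvement. General exponents $p$ were studied by Chen, I\v{l}kovi\v{c}, Le\'on, Liu and Pikhurko~\cite{CILLP}, who dealt with expansions of graphs and with the generalised triangle.

In this paper we close the gap, and solve the problem for all larger exponents at the same time. In Section~3.1 we prove
\[\sigma_2(F_{3,2})=1/4\quad\text{and}\quad\sigma_p(F_{3,2})=\max_{0\le x\le1}\left(x^2(1-x)^p+2x^{p+1}(1-x)\right)\quad (p\ge2).\]
In Section~3.2 we prove stability, and determine the extremal 3-graphs of every sufficiently large order.

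Section~3.3 concerns higher uniformities. F\"uredi, Mubayi and Pikhurko~\cite{FMP} conjectured that an odd bipartite $k$-graph has the most edges among $k$-graphs with independent neighbourhoods, and proved this for $k=4$ and large order. Bohman, Frieze, Mubayi and Pikhurko~\cite{BFMP} disproved the conjecture for $k\ge7$. We show that, for every $k$, its asymptotic form becomes true when edges are replaced by a sufficiently high codegree moment.

Our argument resembles the flag algebra method as presented in~\cite{FV}. There one adds to the objective a local inequality that moves weight from configurations contributing too much to configurations contributing too little, and the conjectured extremal construction dictates where that inequality must be tight. We find such an inequality by hand. Its proof is not a sum of squares, and it involves a piecewise linear function of the codegrees. It also works relative to a largest independent set, a device used for edge densities in~\cite{FMP,BFMP}. The size of this set stays a free parameter until the last step, so the irrational part sizes of the extremal construction cause no difficulty.

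Section~2 fixes notation and proves the local inequality. Section~3 contains the main results. In Section~4 we explain what our argument does not cover, notably the range $1<p<2$, and list some open problems.

\section{Transferring weight by hand}

\subsection{Notation and definitions}

Let $G=(V,E)$ be a 3-graph of order $n$. The \emph{joint neighbourhood} of $u,v\in V$ is $N(u,v)=\{z: uvz\in E\}$, with $N(u,u)=\emptyset$. The \emph{link} $L_v$ is the 2-graph of pairs $xy$ with $vxy\in E$. A set is \emph{independent} if it contains no edge. For real $p\ge1$ put
\[\co_p(G)=\sum_{\{u,v\}\subseteq V}|N(u,v)|^p,\qquad
\sigma_p(F_{3,2})=\lim_{n\to\infty}\ \max_G\frac{\co_p(G)}{\binom n2 n^p},\]
where the maximum is over $F_{3,2}$-free 3-graphs of order $n$.

We write $\mu(X)=|X|/n$ for $X\subseteq V$, and all integrals are taken with respect to $\mu$. Let $c(u,v)=\mu(N(u,v))$, and let $\E$ denote the average over all $n^2$ ordered pairs. Thus
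\[\co_p(G)=\tfrac12n^{p+2}\,\E c^p\quad\text{and}\quad \E c=6|E|/n^3.\]
Finally, $t_+$ stands for $\max(t,0)$.

\begin{construction}\label{con:one}
For a partition $V=A\sqcup B$, the \emph{one-way complete bipartite} 3-graph $S(A,B)$ consists of all triples of type $AAB$.
\end{construction}

Every joint neighbourhood in $S(A,B)$ lies inside $A$ or inside $B$, so $S(A,B)$ is $F_{3,2}$-free. If $\mu(A)\to x$, then $\E c^p$ tends to
\[g_p(x)=x^2(1-x)^p+2x^{p+1}(1-x).\]
Put $M_p=\max_{0\le x\le1}g_p(x)$. As $g_2(x)=x^2(1-x^2)$, we have $M_2=g_2(1/\sqrt2)=1/4$.

The only outside result we need is the following.

\begin{theorem}[F\"uredi, Pikhurko, Simonovits~\cite{FPS}]\label{thm:fps}
\[\pi(F_{3,2})=4/9.\]
\end{theorem}

Any two vertices of $F_{3,2}$ lie in a common edge, so blow-ups of $F_{3,2}$-free 3-graphs are $F_{3,2}$-free. Hence, if $G$ is $F_{3,2}$-free and $(w_v)_{v\in V}$ are nonnegative weights summing to $1$, then
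\begin{equation}\label{eq:fps}
6\sum_{xyz\in E}w_xw_yw_z\le 4/9.
\end{equation}
In particular $\E c\le4/9$.

\subsection{Two quantities to control}

For the rest of Section~2 and in Section~3.1, $G$ is an $F_{3,2}$-free 3-graph with at least one edge. We fix a largest independent set $A$, and put $B=V\setminus A$, $a=\mu(A)$ and $b=1-a>0$.

\begin{observation}\label{obs:basic}
We have $c(u,v)\le a$ for all $u,v$. If $u$ and $v$ lie in an independent set $I$, then $c(u,v)\le1-\mu(I)$.
\end{observation}

Indeed, $N(u,v)$ is independent, and in the second case it is disjoint from $I$.

The codegrees in $S(A,B)$ are essentially $0$, $b$ and $a$, so we should only use inequalities that are tight at these three values. Suppose that $a>1/2$, and define
\[y(u,v)=\frac{(c(u,v)-b)_+}{a-b}\in[0,1].\]
Let $f:[0,a]\to[0,\infty)$ be convex with $f(0)=0$. Then $f$ lies below its piecewise linear interpolation at $0,b,a$, which says that
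\begin{equation}\label{eq:chord}
f(c)\le\frac{f(b)}{b}\,c+Ky,\qquad\text{where }K=f(a)-\frac abf(b)\ge0.
\end{equation}
It is therefore enough to bound $\E c$ and $\E y$. The first bound is a matter of reweighting.

\begin{lemma}\label{lem:density}
If $a\ge2/3$, then $\E c\le3a^2b$.
\end{lemma}

\begin{proof}
Give weight $2/(3an)$ to each vertex of $A$ and weight $1/(3bn)$ to each vertex of $B$. The second weight is at least the first, and every edge meets $B$. So the product of the weights on any edge is at least $4/(27a^2bn^3)$. By~\eqref{eq:fps} we get $4\E c/(27a^2b)\le4/9$.
\end{proof}

\subsection{The local inequality}

We still assume $a>1/2$. The function $y$ has three simple properties.

\begin{observation}\label{obs:y}
Let $P$ be a pair of vertices.
\begin{enumerate}
\item[(i)] If $P\subseteq A$, then $y(P)=0$.
\item[(ii)] $\mu(N(P)\cap A)\ge(a-b)\,y(P)$.
\item[(iii)] If $u,v\in N(P)$, then $y(u,v)\le1-y(P)$.
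\end{enumerate}
\end{observation}

\begin{proof}
Part (i) follows from Observation~\ref{obs:basic}. For (ii) and (iii) we may assume $y(P)>0$, so that $c(P)=b+(a-b)y(P)$. Then (ii) holds because $\mu(B)=b$. For (iii), Observation~\ref{obs:basic} with $I=N(P)$ gives
\[c(u,v)\le1-c(P)=b+(a-b)(1-y(P)).\qedhere\]
\end{proof}

In Construction~\ref{con:one}, $y$ is essentially $1$ on pairs of type $AB$ and $0$ elsewhere. The only way to do better is to have $y>0$ on pairs inside $B$. We charge such a pair to its two vertices. Define the \emph{deficit} of $w\in B$ by
\[r(w)=\int_A\bigl(1-y(u,w)\bigr)\,d\mu(u).\]

\begin{lemma}\label{lem:key}
For all $w,w'\in B$,
\[r(w)+r(w')\ge(a-b)\,y(w,w').\]
\end{lemma}

\begin{proof}
Put $t=y(w,w')$, and assume $t>0$. Let $I=N(w,w')\cap A$. By Observation~\ref{obs:y}(ii), $\mu(I)\ge(a-b)t>0$. Set
\[s=\max_{u\in I}y(u,w),\qquad s'=\max_{u\in I}y(u,w'),\qquad \tau=s+s'.\]
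If $\tau\le1$, integrating over $I$ alone gives $r(w)+r(w')\ge(2-\tau)\mu(I)\ge(a-b)t$.

Suppose that $\tau>1$. Choose $u'\in I$ with $y(u',w')=s'$, and let $J=N(u',w')\cap A$. Then $\mu(J)\ge(a-b)s'$. Since $u'ww'$ is an edge, $w$ belongs to $N(u',w')$. So Observation~\ref{obs:y}(iii) gives $1-y(u,w)\ge s'$ for all $u\in J$. We also have $1-y(u,w)\ge1-s$ for all $u\in I$. As $s'=(1-s)+(\tau-1)$, these two bounds imply
\[1-y(u,w)\ge(1-s)\mathbf 1_I(u)+(\tau-1)\mathbf 1_J(u)\qquad\text{for all }u\in A.\]
Hence $r(w)\ge(a-b)\bigl((1-s)t+(\tau-1)s'\bigr)$. Adding the symmetric bound for $r(w')$, we obtain
\[\frac{r(w)+r(w')}{a-b}\ge(2-\tau)t+(\tau-1)\tau=t+(\tau-1)(\tau-t)\ge t.\qedhere\]
\end{proof}

Write $R=\int_Br(w)\,d\mu(w)$ for the total deficit.

\begin{lemma}\label{lem:y}
If $a\ge2/3$, then
\[\E y\le2ab-\frac{2(a-2b)}{a-b}\,R.\]
If $1/2<a\le2/3$, then $\E y\le b(1+b)$.
\end{lemma}

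\begin{proof}
Let $Y=\iint_{B\times B}y$. Observation~\ref{obs:y}(i) gives $\E y=2ab-2R+Y$. Integrating Lemma~\ref{lem:key} over $B\times B$ gives $2bR\ge(a-b)Y$. Eliminating $Y$ proves the first bound. If $a\le2b$, we eliminate $R$ instead and use $Y\le b^2$:
\[\E y\le2ab+\frac{2b-a}{b}\,Y\le2ab+b(2b-a)=b(1+b).\qedhere\]
\end{proof}

\section{Results}

\subsection{The codegree norms of 3-graphs with independent neighbourhoods}

When $A$ is large, Construction~\ref{con:one} with the same part sizes is asymptotically optimal for all nonnegative convex functions of the codegree at once.

\begin{theorem}\label{thm:convex}
Suppose that $a\ge2/3$, and let $f:[0,a]\to[0,\infty)$ be convex with $f(0)=0$. With $K$ as in~\eqref{eq:chord},
\[\E f(c)\le a^2f(b)+2abf(a)-\frac{2K(a-2b)}{a-b}\,R.\]
In particular, $\E c^p\le g_p(a)$ for every $p\ge1$.
\end{theorem}

\begin{proof}
Average~\eqref{eq:chord}, and apply Lemmas~\ref{lem:density} and~\ref{lem:y}. The main term is
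\[3a^2f(b)+2abK=a^2f(b)+2abf(a).\qedhere\]
\end{proof}

When $A$ is small, there is room to spare.

\begin{lemma}\label{lem:small}
For every $p\ge2$ there is $\eta_p>0$ such that $\E c^p\le M_p-\eta_p$ whenever $a\le2/3$. Moreover, $g_p(2/3)\le M_p-\eta_p$.
\end{lemma}

\begin{proof}
Put $a_*=1/\sqrt2$ and $b_*=1-a_*$, so that $[1/3,2/3]\subseteq[b_*,a_*]$. Let $\ell(x)=\alpha x-\beta$ be the linear function that agrees with $x^{p-1}$ at $b_*$ and $a_*$. The function $x^{p-1}$ is increasing and convex, and it vanishes at $0$. Hence $\alpha>0$, $\beta\ge0$, and $x^{p-1}\le\ell(x)$ on $[b_*,a_*]$. Since $3a_*^2b_*\le4/9$,
\begin{equation}\label{eq:lower}
M_p\ge g_p(a_*)=a_*^2b_*\bigl(\ell(b_*)+2\ell(a_*)\bigr)=\alpha g_2(a_*)-3a_*^2b_*\beta\ge\frac\alpha4-\frac{4\beta}9.
\end{equation}

If $a\le1/2$, then
\[\E c^p\le2^{1-p}\,\E c\le\frac49\,\ell(1/2)=\frac{2\alpha}9-\frac{4\beta}9.\]

Now let $1/2<a\le2/3$, and put $m=ab(1+b)=b-b^3$. Note that $0\le m\le3/8$. For $f(x)=x^p$ we have $K=a(a^{p-1}-b^{p-1})$. So~\eqref{eq:chord}, the bound $\E c\le4/9$ and Lemma~\ref{lem:y} give
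\begin{equation}\label{eq:mid}
\E c^p\le\left(\tfrac49-m\right)b^{p-1}+ma^{p-1}\le\alpha\psi(b)-\frac{4\beta}9,
\end{equation}
where
\[\psi(b)=\tfrac49b+m(a-b)=\tfrac{13}9b-2b^2-b^3+2b^4.\]
We have $\psi(1/3)=20/81$ and $\psi'(1/3)=2/27$. Also $\psi''(b)=24b^2-6b-4\le-1$ on $[1/3,1/2]$. On this interval, therefore,
\[\psi(b)\le\frac{20}{81}+\frac12\left(\frac2{27}\right)^2=\frac{182}{729}=\frac14-\frac1{2916}.\]
Comparing with~\eqref{eq:lower}, we may take $\eta_p=\alpha/2916$ in both cases. The last assertion follows because the middle expression in~\eqref{eq:mid} equals $g_p(2/3)$ when $b=1/3$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $p\ge2$. Every $F_{3,2}$-free 3-graph $G$ of order $n$ satisfies $\co_p(G)\le M_pn^{p+2}/2$, and
\[\sigma_p(F_{3,2})=M_p.\]
In particular, $\co_2(G)\le n^4/8$ and
\[\sigma_2(F_{3,2})=1/4.\]
\end{theorem}

\begin{proof}
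The upper bound is Theorem~\ref{thm:convex} if $a\ge2/3$, and Lemma~\ref{lem:small} otherwise. The lower bound is Construction~\ref{con:one}.
\end{proof}

\subsection{Stability and the exact result}

The error term in Theorem~\ref{thm:convex} makes stability easy. In this subsection $p\ge2$ is fixed, and asymptotic notation refers to a sequence of 3-graphs whose order $n$ tends to infinity.

\begin{theorem}\label{thm:stable}
Consider a sequence of $F_{3,2}$-free 3-graphs $G$ with $\E c^p\to M_p$. Let $A$ be a largest independent set of $G$, and let $B$ be its complement. Then every limit point of $\mu(A)$ is a maximiser of $g_p$ lying in $(2/3,1)$, and $G$ differs from $S(A,B)$ in $o(n^3)$ triples.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:small}, eventually $a>2/3$. Theorem~\ref{thm:convex} then shows that every limit point of $a$ maximises $g_p$. Neither $2/3$ nor $1$ is a maximiser. So $K$ and $a-2b$ are bounded away from $0$, and Theorem~\ref{thm:convex} gives $R=o(1)$.

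Thus all but $o(n^2)$ pairs $P$ of type $AB$ have $y(P)=1-o(1)$. For such a pair, parts (iii) and (ii) of Observation~\ref{obs:y} give
\[R\ge y(P)\,\mu(N(P)\cap A)\,\mu(N(P)\cap B)\ge(a-b)\,y(P)^2\mu(N(P)\cap B).\]
Hence $\mu(N(P)\cap B)=o(1)$ and $\mu(N(P)\cap A)=a-o(1)$. It follows that $G$ misses $o(n^3)$ triples of type $AAB$ and has $o(n^3)$ edges of type $ABB$.

In particular, some pair in $A$ has a joint neighbourhood containing all but $o(n)$ vertices of $B$. This neighbourhood is independent, so there are $o(n^3)$ edges of type $BBB$. There are no edges of type $AAA$.
\end{proof}

To remove the error term we follow the usual pattern of the stability method, using Zykov's operation of replacing one vertex by a twin of another.

\begin{theorem}\label{thm:exact}
Let $p\ge2$, and let $n$ be sufficiently large. Every $F_{3,2}$-free 3-graph of order $n$ that maximises $\co_p$ is one-way complete bipartite. Consequently the maximum equals
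\[\max_{1\le j\le n}\left(\binom j2(n-j)^p+j(n-j)(j-1)^p\right).\]
\end{theorem}

\begin{proof}
Suppose that there are arbitrarily large extremal 3-graphs $G$ of another form. They satisfy $\E c^p\to M_p$, so Theorem~\ref{thm:stable} applies. Pass to a subsequence on which $\mu(A)$ converges. In this proof, $a$ and $b$ denote the limits of $\mu(A)$ and $\mu(B)$. All $o(\cdot)$ estimates below are uniform in the vertices concerned.

\medskip
\noindent\emph{Step 1: all vertices contribute equally.} For $v\in V$ put
\[D(v)=2\int c(v,x)^p\,d\mu(x)+p\iint\mathbf 1[xz\in L_v]\,c(x,z)^{p-1}\,d\mu(x)\,d\mu(z).\]
Replacing $v$ by a twin of another vertex $v'$ keeps $G$ free of $F_{3,2}$. It changes $\co_p$ by
\[\tfrac12n^{p+1}\bigl(D(v')-D(v)+o(1)\bigr).\]
By extremality, all values of $D$ agree up to $o(1)$. Their average is $(p+2)\E c^p$, so $D(v)=(p+2)M_p+o(1)$ for every $v$.

Now put
\[U_A=2ab^p+2ba^p+2pa^pb,\qquad U_B=2a^{p+1}+pa^2b^{p-1}.\]
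Then $aU_A+bU_B=(p+2)g_p(a)=(p+2)M_p$ and $U_A-U_B=g_p'(a)=0$. Hence, for every $v$,
\begin{equation}\label{eq:degree}
D(v)=U_A+o(1)=U_B+o(1).
\end{equation}

\medskip
\noindent\emph{Step 2: there are two kinds of link.} Choose $\delta\to0$ slowly. Call a pair $P$ of type $AB$ \emph{typical} if $\mu(A\setminus N(P))\le\delta$. Call a pair $P$ of type $AA$ \emph{typical} if $\mu(B\setminus N(P))\le\delta$. We may arrange that all but $o(n^2)$ pairs of these two types are typical.

If $P\in L_v$, then $v$ lies in the independent set $N(P)$, so $L_v$ has no pair inside $N(P)$. Thus a link containing a typical $AB$ pair has $o(n^2)$ pairs of type $AA$. Likewise, a link containing a typical $AA$ pair has $o(n^2)$ pairs of type $BB$. So every $v$ falls under one of the following two cases. In both we use that $c\le a+o(1)$ everywhere, that $c\le b+o(1)$ on $A\times A$, and that $\iint_{B\times B}c=o(1)$.

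\emph{Case 1: $L_v$ has $o(n^2)$ pairs of type $AA$.} Let $\lambda n^2$ be the number of its $AB$ pairs. For almost all $u\in A$ we have $c(v,u)\le b+o(1)$, so
\[D(v)\le2ab^p+2ba^p+2p\lambda a^{p-1}+o(1).\]
By~\eqref{eq:degree}, $\lambda=ab-o(1)$. So for almost all $w\in B$, the set $N(v,w)$ contains almost all of $A$. Since $|N(v,w)|\le|A|$, it then contains only $o(n)$ vertices of $B$. Thus $L_v$ differs in $o(n^2)$ pairs from the complete bipartite graph between $A$ and $B$.

\emph{Case 2: $L_v$ has $o(n^2)$ pairs of types $AB$ and $BB$.} Let $\lambda n^2/2$ be the number of its $AA$ pairs. Then
\[D(v)\le2a^{p+1}+p\lambda b^{p-1}+o(1).\]
By~\eqref{eq:degree}, $\lambda=a^2-o(1)$. Thus $L_v$ differs in $o(n^2)$ pairs from the complete graph on $A$.

Let $A'$ and $B'$ be the sets of vertices falling under Cases 1 and 2 respectively. Since $G$ is close to $S(A,B)$, these sets differ from $A$ and $B$ in $o(n)$ vertices. The two descriptions of the links therefore remain valid with $A',B'$ in place of $A,B$.

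\medskip
\noindent\emph{Step 3: no other edges occur.} The links of any three vertices of $A'$ have a pair in common, and the same is true for $B'$. Hence $A'$ and $B'$ are independent.

Call $(u,w)\in A'\times B'$ \emph{bad} if $uww'\in E$ for some $w'\in B'$. In that case $L_{w'}$ has no pair inside $N(u,w)$, so $|N(u,w)\cap A'|=o(n)$. A bad pair thus accounts for $\Omega(n)$ missing pairs in each of $L_u$ and $L_w$. It follows that every vertex lies in $o(n)$ bad pairs.

If $uww'$ is an edge of type $A'B'B'$, then both $(u,w)$ and $(u,w')$ are bad. So every bad pair, and every pair inside $B'$, has codegree $o(n)$.

Let $m$ be the number of bad pairs. There are at most $m\cdot o(n)$ edges of type $A'B'B'$, so the pairs inside $B'$ contribute at most $m\cdot o(n^p)$ to $\co_p(G)$. Each bad pair contributes $o(n^p)$, compared with $(|A'|-1)^p$ in $S(A',B')$. Every remaining pair contributes at most as much as it does in $S(A',B')$. Therefore
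\[\co_p(G)\le\co_p(S(A',B'))-m\bigl(a^p-o(1)\bigr)n^p.\]
Extremality forces $m=0$. Then $G\subseteq S(A',B')$, and extremality again gives $G=S(A',B')$, a contradiction.
\end{proof}

\subsection{Higher uniformities}

Let $G$ now be a $k$-graph. For an ordered $(k-1)$-tuple $T$ of vertices, let $N(T)$ be the set of vertices completing $T$ to an edge; it is empty if $T$ has a repeated entry. Put $c(T)=\mu(N(T))$, and let $\E$ denote the average over all $n^{k-1}$ tuples. We say that $G$ has \emph{independent neighbourhoods} if every $N(T)$ is independent. Write $\sigma^{(k)}_p$ for the limit of the maximum of $\E c^p$ over such $k$-graphs of order $n$.

\begin{construction}[F\"uredi, Mubayi, Pikhurko~\cite{FMP}]\label{con:odd}
For a partition $V=A\sqcup B$, the \emph{odd bipartite} $k$-graph consists of all $k$-sets that meet $B$ in an odd number of vertices and are not contained in $B$.
\end{construction}

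Its joint neighbourhoods lie inside $A$ or inside $B$, and both parts are independent. For $a+b=1$ put
\[q_1=\frac{1-(a-b)^{k-1}}2,\qquad q_0=\frac{1+(a-b)^{k-1}}2-\mathbf 1[k\text{ odd}]\,b^{k-1}.\]
When $\mu(A)\to a$, these are the limiting proportions of tuples whose neighbourhood is essentially $A$ and essentially $B$ respectively. So the construction has edge density tending to $q_1a+q_0b$, and $\E c^p$ tends to
\[g_p^{(k)}(a)=q_1a^p+q_0b^p.\]

\begin{theorem}\label{thm:k}
For every $k\ge3$ there is $p_0$ such that, for all real $p\ge p_0$,
\[\sigma_p^{(k)}=\max_{0\le a\le1}g_p^{(k)}(a).\]
\end{theorem}

\begin{proof}
The lower bound is Construction~\ref{con:odd}. For the upper bound, let $G$ have independent neighbourhoods and at least one edge. Let $A$ be a largest independent set, and define $B,a,b$ as before. We shall find $b_0=b_0(k)>0$ such that
\begin{equation}\label{eq:goal}
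\E c^p\le g_p^{(k)}(a)\qquad\text{whenever }b\le b_0\text{ and }p\ge2.
\end{equation}
This is enough. Indeed, if $b>b_0$ then $\E c^p\le(1-b_0)^p$. For large $p$ this is less than $p^{-1}(1-1/p)^{p+k-2}$, which is at most $g_p^{(k)}(1-1/p)$.

Assume that $b\le1/4$ and $b/a\le1/(2k)$. Define $y(T)=(c(T)-b)_+/(a-b)$. Observation~\ref{obs:y} and inequality~\eqref{eq:chord} hold for tuples, with the same proofs. Call a tuple \emph{odd} or \emph{even} according to the number of its entries in $B$, and put
\[Z=\E\bigl[(1-y(T))\,\mathbf 1[T\text{ odd}]\bigr].\]
Call an edge \emph{stray} if it does not belong to Construction~\ref{con:odd} on $A\sqcup B$. Let $X$ be the probability that a random ordered $k$-tuple forms a stray edge. Our aim is to charge $X$ to $Z$.

Call an odd tuple \emph{weak} if $y(T)<1/2$. The proportion of tuples that are weak is at most $2Z$. Call $w\in B$ \emph{bad} if the average of $1-y(w,u_1,\dots,u_{k-2})$ over $u_1,\dots,u_{k-2}\in A$ is at least $4^{-k}$. The bad vertices have measure at most $4^ka^{2-k}Z$.

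We claim that every stray edge $e$ contains a bad vertex, or else contains some $w\in B$ for which $e\setminus\{w\}$ is weak. Since $A$ is independent, there are two cases.

\emph{Case 1: $|e\cap B|$ is even and positive.} Take $w\in e\cap B$, and suppose that the odd tuple $T=e\setminus\{w\}$ is not weak. By Observation~\ref{obs:y}(ii), $\mu(N(T)\cap A)\ge1/4$. Since $w\in N(T)$, Observation~\ref{obs:y}(iii) gives $1-y(w,u_1,\dots,u_{k-2})\ge1/2$ whenever all $u_i$ lie in $N(T)\cap A$. So $w$ is bad.

\emph{Case 2: $e\subseteq B$.} No joint neighbourhood contains $e$. So some $w\in e$ lies in $N(T)$ for at most a proportion $1-1/k$ of the tuples $T\in A^{k-1}$. The average of $c(w,u_1,\dots,u_{k-2})$ over $u_i\in A$ is then at most $a(1-1/k)+b$. As $y\le c/a$, the average of $1-y$ is at least $1/k-b/a\ge1/(2k)$. So $w$ is bad, and the claim follows.

Every stray edge has at least two vertices in $B$. The claim and a union bound therefore give
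\[X\le k^2b\cdot4^ka^{2-k}Z+kb\cdot2Z\le CbZ,\]
where $C$ depends only on $k$.

Clearly $\E c\le q_1a+q_0b+X$. If $T$ is even, then each vertex of $N(T)\cap A$ completes $T$ to a stray edge. By Observation~\ref{obs:y}(ii), the even tuples thus contribute at most $X/(a-b)\le2X$ to $\E y$. Hence $\E y\le q_1-Z+2X$.

Finally, apply~\eqref{eq:chord} with $f(x)=x^p$. Here $K=a^p-ab^{p-1}\ge b^{p-1}$, because $p\ge2$ and $a\ge3b$. We obtain
\[\E c^p\le b^{p-1}(q_1a+q_0b+X)+K(q_1-Z+2X)\le g_p^{(k)}(a)+K(3Cb-1)Z.\]
This proves~\eqref{eq:goal} once $b_0$ is small enough.
\end{proof}

\section{Concluding remarks}

\subsection{The limits of the argument}

We have not determined $\sigma_p(F_{3,2})$ for $1<p<2$. Theorem~\ref{thm:convex} applies to these exponents, so the difficulty lies entirely with 3-graphs in which every independent set has fewer than $2n/3$ vertices. For such 3-graphs, Lemma~\ref{lem:key} recovers only part of the weight sitting on pairs inside $B$. When $p\ge2$, the loss is absorbed because the optimal part size is well above $2/3$. As $p$ decreases to $1$, the optimal part size approaches $2/3$ and this margin disappears.

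Note also that Theorem~\ref{thm:fps} is an input to our proof for 3-graphs; we do not give a new proof of it.

\subsection{Open problems}

We expect that the restriction on $p$ is only a feature of the proof.

\begin{conjecture}
For all $p\ge1$,
\[\sigma_p(F_{3,2})=M_p.\]
\end{conjecture}

For $k\ge7$, Construction~\ref{con:odd} is not optimal at $p=1$ by~\cite{BFMP}, while it is optimal for large $p$ by Theorem~\ref{thm:k}. We have made no attempt to locate the transition.

\begin{question}
How does the least admissible value of $p_0$ in Theorem~\ref{thm:k} grow with $k$? Can one take $p_0=1$ when $k=4$?
\end{question}

\subsection{Summary}

The table collects the densities discussed above. In each row the hypergraphs are required to have independent neighbourhoods.

\begin{center}
{\small
\begin{tabular}{llll}
\hline
Uniformity & Exponent & Density & Extremal configuration\\
\hline
$3$ & $p=1$ & $4/9$~\cite{FPS} & Construction~\ref{con:one}, $\mu(A)\approx2/3$.\\
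$3$ & $1<p<2$ & Open; at least $M_p$ & Conjecturally Construction~\ref{con:one}.\\
$3$ & $p=2$ & $1/4$ & Construction~\ref{con:one}, $\mu(A)\approx1/\sqrt2$.\\
$3$ & $p>2$ & $M_p$ & Construction~\ref{con:one}.\\
$k\ge4$ & $p\ge p_0(k)$ & $\max_a g_p^{(k)}(a)$ & Construction~\ref{con:odd}, asymptotically.\\
\hline
\end{tabular}}
\end{center}

\begin{thebibliography}{9}

\bibitem{BCL1} J. Balogh, F. C. Clemen and B. Lidick\'y, Solving Tur\'an's tetrahedron problem for the $\ell_2$-norm, \emph{J. London Math. Soc.} 106 (2022), 60--84.

\bibitem{BCL2} J. Balogh, F. C. Clemen and B. Lidick\'y, Hypergraph Tur\'an problems in $\ell_2$-norm, in \emph{Surveys in Combinatorics 2022}, Cambridge University Press, 2022, 21--63.

\bibitem{BFMP} T. Bohman, A. Frieze, D. Mubayi and O. Pikhurko, Hypergraphs with independent neighborhoods, \emph{Combinatorica} 30 (2010), 277--293.

\bibitem{CILLP} W. Chen, D. I\v{l}kovi\v{c}, J. Le\'on, X. Liu and O. Pikhurko, Nondegenerate Tur\'an problems under $(t,p)$-norms, arXiv preprint, 2024.

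\bibitem{FV} V. Falgas-Ravry and E. R. Vaughan, On applications of Razborov's flag algebra calculus to extremal 3-graph theory, arXiv preprint, 2011.

\bibitem{FMP} Z. F\"uredi, D. Mubayi and O. Pikhurko, Quadruple systems with independent neighborhoods, \emph{J. Combin. Theory Ser. A} 115 (2008), 1552--1560.

\bibitem{FPS} Z. F\"uredi, O. Pikhurko and M. Simonovits, The Tur\'an density of the hypergraph $\{abc,ade,bde,cde\}$, \emph{Electron. J. Combin.} 10 (2003), R18.

\bibitem{MR} D. Mubayi and V. R\"odl, On the Tur\'an number of triple systems, \emph{J. Combin. Theory Ser. A} 100 (2002), 136--152.

\bibitem{Raz} A. A. Razborov, Flag algebras, \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\end{thebibliography}

\end{document}
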